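\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand*{\FMP}{{\normalfont\textsc{Fine Motion Planning}}}
\newcommand*{\bigO}{\mathcal{O}}
\newcommand*{\eps}{\varepsilon}

\title{Fine Motion Planning Under Uncertainty\\ Is Undecidable in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fine motion planning, a robot has to reach a goal with certainty although its moves deviate from the commanded directions.
It reduces its uncertainty by sliding along walls and sticking to them.
The existence of a plan with a given number of moves has been known to be decidable since the 1980s.
We prove that, without such a bound, the problem is undecidable.
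This already holds for a sensorless point robot in a simple polygon with a bounded number of vertices, one start point, and one goal edge, for every positive friction coefficient and every sufficiently small error bound.
The classical lower bounds are PSPACE-hardness [Natarajan, IJRR 1988] and NEXPTIME-hardness [Canny and Reif, FOCS 1987], both in three dimensions.
Our result extends to robots that stop at first contact, and to robots that measure their position between moves with any fixed positive error.
\end{abstract}

\section{Introduction}

No physical robot moves exactly as it is told.
When the tolerances of a task are smaller than the errors of its motors and sensors, a robot has to rely on contact with the environment: walls guide it, and friction stops it in predictable places.

\emph{Fine motion planning}, formalized by Lozano-P\'erez, Mason, and Taylor~\cite{lmt}, asks for strategies of this kind that are guaranteed to succeed.
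In its basic planar form~\cite{briggs,donald,fhs}, the robot is a point in a polygon.
A command specifies a direction, which the robot follows up to an angular error~$\eps$.
Upon hitting a wall, the robot slides or sticks, depending on the friction coefficient~$\mu$, and the move ends when it sticks.
A plan is a sequence of commands that brings the robot to the goal whatever errors occur.

The general algorithms for this problem need a bound on the number of moves.
Mason~\cite{mason} gave a planning scheme that is \emph{bounded-complete}, and Canny~\cite{canny} and Donald~\cite{donald} showed how to decide whether a plan with a given number of moves exists.
Trying larger and larger bounds finds a plan if there is one, but never terminates otherwise.
To the best of our knowledge, it has remained open whether plan existence is decidable for finite polygonal or polyhedral environments, in any dimension.

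One might expect a positive answer in the plane.
Undecidability proofs for continuous systems store data in exact positions, whereas here every move blurs the position by a fixed amount.
Moreover, the planner can choose among a continuum of commands, and a polygon without holes offers no free-standing obstacles with which to route the robot.

\subsection*{Our contributions}

We show that fine motion planning is undecidable in simple polygons (Theorem~\ref{thm:main}); see Table~\ref{tbl:summary}.
Thus, there is no complete planner, and shortest plans have no computable length bound (Corollary~\ref{cor:length}).
The result does not depend on borderline contacts: whenever one of our instances has a plan, it has one that tolerates a slightly larger error.
It also persists with a contact sensor and with approximate measurements between moves (Corollary~\ref{cor:sensors}).

The proof simulates a counter machine in the set of possible positions, which consists of six intervals.
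Although no single execution retains precise information, an \emph{endpoint} of such an interval evolves deterministically, since it always follows the most extreme error.
Four endpoints store the counters, while bent walls keep the opposite ends from drifting away.
The other two intervals restrict the planner to the intended commands, up to a slack that shrinks faster than the counters can amplify it.

Two elementary geometric proofs are given in Appendix~\ref{app}.

\begin{table}[t]
\centering
\caption{Results on guaranteed motion of a point robot with uncertain control. The cited models differ in their sensors and in how a move may be terminated.}
\label{tbl:summary}
\medskip
\begin{tabular}{llll}
\hline
Environment & Moves & Result & Reference\\
\hline\hline
Polygonal, $n$ vertices & one & $\bigO(n^2\log n)$ time & \cite{briggs}\\
Polygonal or polyhedral & given bound & decidable & \cite{canny,donald}\\
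Polyhedral (3D) & any number & PSPACE-hard & \cite{natarajan}\\
Polyhedral (3D) & any number & NEXPTIME-hard & \cite{cannyreif}\\
Simple polygon, $\bigO(1)$ vertices & any number & undecidable & \textbf{Thm.~\ref{thm:main}}\\
\hline
\end{tabular}
\end{table}

\subsection*{Related work}

Erdmann~\cite{erdmann} developed backprojections as a tool for fine motion planning.
He also observed that planning is uncomputable if the environment consists of infinitely many obstacles described by a program, an argument that does not apply to finite environments.
Efficient algorithms are known for several planar special cases~\cite{briggs,donald,fhs} and for environments with landmarks near which control and sensing are perfect~\cite{lazanas}.
Lewis and O'Kane~\cite{lewis} plan for a robot that has only a noisy compass and a contact sensor, which corresponds to $\mu=\infty$.

Using the set of possible positions as the memory of a machine goes back to Natarajan~\cite{natarajan} and to Canny and Reif~\cite{cannyreif}, who also built filters against unintended commands.
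The same view underlies tilt models, in which many particles obey a single signal.
Fekete, Friemel, Reinhardt, and Scheffer~\cite{ffrs} prove PSPACE-hardness of tilt problems on hole-free grids.
We use continuous versions of two of their techniques.
The first is to apply functions to several particles in parallel, realizing monotone functions by pieces of the outer boundary.
The second, which they attribute to Friedman, is to add a particle that is trapped by every unintended command sequence.

Encoding counters or stacks in real coordinates is standard for noise-free systems, such as piecewise affine dynamics~\cite{amp,moore} and ray tracing~\cite{adejoh,rty}.
Undecidability is also known for planning in multi-mode systems~\cite{krishna} and for task and motion planning with arbitrary semialgebraic constraints~\cite{vega}.
These results do not involve adversarial control errors.

\section{Preliminaries}

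An \emph{environment} is a closed simple polygon $P$ with rational vertices.
We fix a \emph{friction coefficient} $\mu\in(0,\infty]$ and an \emph{error bound} $\eps>0$ for which $e=\tan\eps$ is rational.
A \emph{command} is a direction.
Its \emph{cone} is the open arc of directions that deviate from it by less than $\eps$.
During a \emph{move}, an adversary picks a driving direction $\vec v$ in the cone, piecewise continuously in time, and the robot obeys the following rules.
\begin{itemize}
\item If $\vec v$ points into the interior of $P$, the robot \emph{flies} in direction $\vec v$.
\item In the interior of an edge, the robot \emph{sticks} if $\vec v$ points out of $P$ and makes an angle of at most $\arctan\mu$ with the outer normal. This ends the move. If it neither flies nor sticks, it \emph{slides} along the projection of $\vec v$ onto the edge.
\item At a vertex, the robot sticks if it would stick on both incident edges. In a convex right-angled corner, it sticks if $\vec v$ points across both edges; if $\vec v$ points across only one, the rule for that edge applies.
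\end{itemize}
The remaining cases at vertices play no role in this paper.

Given $P$, a start point $s\in P$, and a goal edge $G$, \FMP{} asks whether there is a \emph{plan}, i.e., a finite sequence of commands all of whose executions from $s$ end on~$G$.
The \emph{uncertainty set} after a sequence of commands is the set of possible positions.

The \emph{drift} of a non-horizontal direction $(x,y)$ is $x/|y|$.
For small $e$, the cone of an upward or downward command with drift $p\in[-\frac12,\frac12]$ has the drifts in $(p^-,p^+)$, where
\begin{equation}\label{eq:cone}
p^\pm=\frac{p\pm e}{1\mp pe}\qquad\text{and}\qquad 2e\le p^+-p^-\le 3e .
\end{equation}

A \emph{counter machine} has a finite set of states, including $q_0\ne q_f$, a set $Z(q)\subseteq\{1,2\}$ of zero tests for each state $q$, and finitely many instructions $(q,\Delta,q')$ with $\Delta\in\{-1,0,1\}^2$.
Such an instruction leads from the configuration $(q,m_1,m_2)$ to $(q',m_1+\Delta_1,m_2+\Delta_2)$.
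A configuration is \emph{valid} if $m_1,m_2\ge0$ and $m_i=0$ for all $i\in Z(q)$.
The machine \emph{accepts} $n\in\mathbb N$ if some run of valid configurations leads from $(q_0,n,0)$ to the state $q_f$.
The usual conditional decrement amounts to two instructions: one decrements, and the other enters a state with a zero test.
Hence, Minsky's theorem on two-counter machines takes the following form.

\begin{theorem}[Minsky~\cite{minsky}]\label{thm:minsky}
There is a counter machine $M$ for which it is undecidable whether $M$ accepts a given $n\in\mathbb N$.
\end{theorem}

\section{Counter machines in simple polygons}\label{sec:construction}

This section and the next establish the following theorem.

\begin{theorem}\label{thm:main}
For every $\mu\in(0,\infty]$ there is an $\eps_0>0$ such that, for every fixed $\eps\in(0,\eps_0)$ with rational tangent, \FMP{} is undecidable for simple polygons with a bounded number of vertices.
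This holds even under the promise that there is either no plan, or a plan that succeeds for some error bound larger than $\eps$.
\end{theorem}

We construct a polygon $P_n$ that admits a plan exactly if the machine $M$ from Theorem~\ref{thm:minsky} accepts $n$.
It consists of a tall, narrow \emph{hall} $Q$ with many small \emph{traps} attached to its boundary.
The robot is meant to bounce between short pieces of the floor and the ceiling, called \emph{pads}; see Figure~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[blue!12] (0.45,0)--(0.7,0)--(2.3,3)--(1.8,3)--(1.55,3.05)--cycle;
\fill[blue!12] (2.8,0)--(3.75,0)--(2.3,3)--(1.8,3)--(1.55,3.05)--cycle;
\draw (0,0)--(4.1,0);
\draw[line width=1.5pt] (0.2,0)--(0.9,0) (2.6,0)--(3.9,0) (1.3,3.1)--(1.8,3)--(2.5,3);
\draw[->,blue] (0.7,0)--(2.3,3);
\draw[->,blue] (2.3,3)--(3.75,0);
\node[below] at (0.7,0) {$\xi$};
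\node[below] at (3.75,0) {$f(\xi)$};
\node at (2,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw[dashed] (-0.5,2)--(0,0)--(0.75,3);
\draw (-1.2,2)--(-0.55,2) (0.8,3)--(1.2,3);
\draw[line width=1.2pt] (-0.55,2)--(-0.333,2)--(-0.453,2.2)--(-0.183,2.2)--(-0.303,2.4)--(0,2.4)--(-0.12,2.6)--(0.217,2.6)--(0.097,2.8)--(0.467,2.8)--(0.347,3)--(0.8,3);
\fill (0,0) circle (1.5pt) node[right] {$s$};
\node at (0,-0.8) {(b)};
\end{scope}
\begin{scope}[xshift=11cm]
\draw (-2,2.6)--(-0.25,2.6)--(-0.75,2.1) (2,2.6)--(0.25,2.6)--(0.75,2.1);
\draw[dashed] (-0.25,2.6)--(0.25,2.6);
\draw[line width=1.2pt] (0.75,2.1)--(0.75,2.35)--(1.8,2.35)--(1.8,0)--(-1.8,0)--(-1.8,2.35)--(-0.75,2.35)--(-0.75,2.1);
\node[above] at (0,2.6) {door};
\node[above] at (0,0) {$W$};
\node at (0,-0.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The gadgets, not to scale. (a)~A reflector applies a function $f$ to an endpoint of the uncertainty set. (b)~The staircase splits the first cone into six lanes. (c)~A trap.}
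\label{fig:gadgets}
\end{figure}

\subsection{The construction}

\paragraph*{Stations and lanes}

Pads are grouped into \emph{stations}, which form a directed graph.
Every state of $M$ is a floor station.
Every instruction $(q,\Delta,q')$ has its own path $q\to U\to I\to C\to q'$, where the \emph{update station} $U$ and the \emph{cleanup station} $C$ are on the ceiling and $I$ is on the floor.
Two further ceiling stations, the \emph{staircase} $S$ and the goal $G$, have the arcs $S\to q_0$ and $q_f\to G$.

Let $N\ge5$ be the number of stations.
We pick a rational $\delta$ with $0<\delta\le\min\{\mu,1\}/10$ and set
\[
g=\frac{\delta^2}{20N},\qquad \kappa=g\delta,\qquad \lambda=1-\kappa,\qquad B=\frac{20}{\kappa}.
\]
We then choose a sufficiently small rational $\gamma>0$ and, last, let $e$ be sufficiently small.
None of these choices depends on $n$.
Constants hidden by $\bigO(\cdot)$ depend only on $M$ and $\delta$.

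Every station $v\neq S$ receives a distinct \emph{site} $x_v\in\{\delta+20gi: 0\le i<N\}$, where $q_f$ gets the smallest and $q_0$ the largest one.
All sites lie in $[\delta,\delta+\delta^2-20g]$.
We put $x_S=0$.
The \emph{nominal command} of an arc $v\to v'$ points to the side of $v'$ and has drift $x_{v'}-x_v$.

Every station other than $S$ and $G$ has one pad for each \emph{lane} $j\in\{0,\dots,5\}$.
Lanes $2i-1$ and $2i$ store counter $i$, and the \emph{outer} lanes $0$ and $5$ enforce the commands.
The pads of a floor station $q$ lie on the line $y=0$, near the \emph{anchors}
\[
a_{q,j}=x_q+jg\quad(j\le4),\qquad a_{q,5}=x_q+k_q,\qquad\text{where } k_q=5g+\gamma x_q^2 .
\]
The distance $k_q$ between the outer lanes identifies the station.
The goal is the single pad $G=[x_G-\eta,\,x_G+k_{q_f}+\eta]\times\{1\}$ with $\eta=10\gamma g\delta$.
It is shorter than $k_q$ for every floor station $q\ne q_f$, as $k_q-k_{q_f}\ge40\gamma g\delta$.

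\paragraph*{Representing values}

We track the left endpoint of the uncertainty interval in lane $0$ and the right endpoint in all other lanes.
Accordingly, let $\sigma_0=-1$ and $\sigma_1=\dots=\sigma_5=+1$, and write $d^{\sigma_j}$ for $d^-$ or $d^+$.
Consider an arc with floor station $q$ and nominal drift $d$.
The lane-$j$ \emph{value} of a point $(x,y)$ on this arc is the number $\xi$ with
\[
x-d^{\sigma_j}y=a_{q,j}+\sigma_je\xi\quad\text{(upward arc)},\qquad
x+d^{\sigma_j}y=a_{q,j}+\sigma_je\xi\quad\text{(downward arc)}.
\]
On the floor, the value depends only on $q$ and $j$.
A flight in the sense of the arc that covers height $h$ with average drift $p$ changes the value by
\begin{equation}\label{eq:flight}
\sigma_j\,h\,(p-d^{\sigma_j})/e .
\end{equation}

Each pad of a station other than $S$ and $G$ has a closed \emph{range} of values.
Its lower end is $-B$ at states and $-2B$ elsewhere.
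Its upper end is $0$ in the outer lanes and $2$ in the other lanes, with two exceptions at each state $q$: it is $1+\kappa/2$ in lanes $1$ and $3$, and it is $-1+\kappa/2$ in lane $2i$ if $i\in Z(q)$.
A floor pad consists of the floor points whose values are in its range.
We will represent $m_i$ by the values $\lambda^{m_i}$ and $-\lambda^{m_i}$, so the two exceptions test $m_i\ge0$ and $m_i\le0$.

\paragraph*{Applying monotone functions}

Every lane of an update or cleanup station applies an increasing function $f$:
\[
\begin{array}{l|ll}
 & \text{lanes } 0,\,5 & \text{lanes } 2i-1,\,2i\\ \hline
\text{update} & f(\xi)=\lambda^6\xi & f(\xi)=\lambda^{\Delta_i}\xi\\
\text{cleanup} & f(\xi)=\xi & f(\xi)=\max\{\xi,\ \lambda^2(\xi+2)-2\}
\end{array}
\]
The last function is the identity for $\xi\ge-2$ and contracts smaller values.

Let $t$ be such a station, with arcs $q\to t\to q'$ of nominal drifts $u$ and $d$.
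Its lane-$j$ pad, a \emph{reflector}, consists of the points that have \emph{entry value} $\xi$ on the first arc and \emph{exit value} $f(\xi)$ on the second, for $\xi$ in the range of the pad.
Explicitly, these points are
\[
y=\frac{a_{q',j}-a_{q,j}+\sigma_je\,(f(\xi)-\xi)}{u^{\sigma_j}+d^{\sigma_j}},\qquad
x=a_{q,j}+\sigma_je\xi+u^{\sigma_j}y .
\]
The denominator is $x_{q'}-x_q+\bigO(e)$, so its absolute value is at least $19g$.
A linear piece of $f$ yields a segment of slope $\tau/(1+u^{\sigma_j}\tau)$, where $\tau=(f'-1)/(u^{\sigma_j}+d^{\sigma_j})$.
Since $|f'-1|\le6\kappa$, this slope is at most $\delta/2$ in absolute value, and it is $0$ where $f$ is the identity.
The reflector lies within distance $\bigO(e)$ of the point
\begin{equation}\label{eq:limit}
A_{t,j}=(x_t+jg,\,1)\quad(j\le4),\qquad A_{t,5}=(a_{q,5}+uh_t,\,h_t),\quad h_t=1+\gamma(x_q+x_{q'}).
\end{equation}

\paragraph*{Splitting the start point}

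Let $s=(0,-1)$ and
\[
w_0=\frac{\kappa^2\lambda^{n+1}}{500},\qquad
\xi^0=(-w_0,\ \lambda^n,\ -\lambda^n,\ 1,\ -1,\ -w_0),\qquad
c=(-1,\ -\tfrac13,\ 0,\ \tfrac13,\ \tfrac23,\ 1).
\]
Let $z^0_j$ be the point on the upward ray from $s$ with drift $c_je$ whose lane-$j$ value on the arc $S\to q_0$ is $\xi^0_j$.
Its height is $y_j=a_{q_0,j}/x_{q_0}+\bigO(e)$.
Hence $y_0=1+\bigO(e)$ and $y_0<\dots<y_5\le1+6g/\delta<1.01$.

The staircase is a single pad made of six horizontal \emph{steps} and five \emph{risers}.
Step $j$ has height~$y_j$.
Step $0$ begins at the point of lane-$0$ value $0$ and ends on the ray from $s$ with drift $-2e/3$.
Steps $1,\dots,4$ end at $z_1^0,\dots,z_4^0$, and step $5$ ends at the point of lane-$5$ value $0$.
From the right end of step $j\le4$, a riser leads upward with drift $-\delta/2$ to the left end of step $j+1$.
Thus, the risers are hidden from $s$.

\paragraph*{Closing the hall}

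The hall $Q$ has vertical sides at $x=-\delta$ and $x=3\delta$.
Its floor is the line $y=0$, except for a pit $[-\delta/10,\delta/10]\times[-2,0]$ that contains $s$.
To form the ceiling, we prolong both ends of each ceiling pad in a straight line by a horizontal distance of $e$, and the left end of the staircase all the way to the side.
We join consecutive pieces through a \emph{tooth}, a vertex of height $1-g/4$ horizontally midway between them, and we join the last piece to $(3\delta,1)$.
The horizontal gaps are at least $g-\bigO(\gamma+e)$, and the gap after the staircase is at least $0.9\delta$.
Therefore, all ceiling edges except the risers have slopes in $[-1,1]$, and $Q$ is simple.

We say that a ray \emph{hits} the first point of $\partial Q$ that it meets after leaving its origin.

\begin{observation}\label{obs:hall}
Let $F=[\delta-g,2\delta]\times\{0\}$, which contains all floor pads in its relative interior.
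\begin{enumerate}
\item[(a)] Every point of $F$ sees the entire ceiling. The line of sight turns strictly monotonically along the ceiling, and its drift is in $[-4\delta,4\delta]$.
\item[(b)] No flight connects two distinct pads on the same side, and $s$ sees no pad other than $S$.
\item[(c)] For $|p|\le\frac12$, the function $x+py$ increases strictly along the ceiling to the right of $S$. If also $p>\delta/2$, it does so along the entire ceiling.
\item[(d)] A flight whose drift is within $\bigO(e)$ of $0$ or of a nominal drift sticks when it lands on a floor pad, a reflector, a step, or $G$, away from their ends.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), note that $F$ is strictly on the inner side of the supporting line of every ceiling edge.
For risers, this holds because the line meets $y=0$ at $x<0.6\delta$.
For other edges, it follows from the slope bound and the width of $Q$.
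For (b), the teeth are lower than all ceiling pads, the floor pads are collinear, and rays from $s$ that leave the pit stay within $|x|\le\delta/4$.
Claim~(c) holds edge by edge.
In (d), the angle to the normal is at most $2\delta<\arctan\mu$.
\end{proof}

\paragraph*{Attaching traps}

The \emph{walls} are the parts of $\partial Q$ outside the pads.
Cut $\partial Q$ into closed segments at all vertices and pad ends.
A pad segment and a wall segment are disjoint or collinear.
Hence, there is an $\ell>0$ such that every flight from a pad or from $s$ to a wall has length at least $\ell$.
As $Q$ depends on $n$ only through $\xi^0$, continuously and within a compact set, we can choose $\ell$ independently of $n$.
Let $\nu$ be the number of vertices of $Q$, and let $\beta=\eps/(3\nu+3)$.

We choose short, pairwise disjoint wall segments, called \emph{doors}, that contain no vertex of $Q$.
Every end of a pad is an end of a door, and every straight piece of wall of length $\beta\ell$ contains a door.
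This takes a number of doors that is bounded independently of $n$, and the doors can be arbitrarily short.

For each door, apply a similarity that maps it to $[-1,1]\times\{0\}$ with $Q$ locally above it.
In these coordinates, we replace the door by the chain
\[
(1,0),\ (L,-2),\ (L,-1),\ (R,-1),\ (R,-R),\ (-R,-R),\ (-R,-1),\ (-L,-1),\ (-L,-2),\ (-1,0),
\]
where $L>1+2\cot\beta$ and $R\gg L/\eps$ are fixed integers; see Figure~\ref{fig:gadgets}(c).
If the doors are short enough, these traps are pairwise disjoint and meet $Q$ only in their doors.
The result is the simple polygon $P_n$.
It has a bounded number of rational vertices, it is computable from $n$, and $G$ is one of its edges.

Let $W$ be the union, over all traps, of the seven edges that are axis-parallel in the coordinates above, without the two \emph{lips} $(\pm L,-2)$.
The next lemma is proven in Appendix~\ref{app:trap}.

\begin{lemma}\label{lem:trap}
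A robot that reaches a door with a constant driving direction, pointing out of $Q$ at an angle of at least $\beta$ to the door, ends its move in $W$.
From every point of $W$, every command has an execution that ends in $W$.
\end{lemma}

A command is \emph{fatal} for an uncertainty set if some execution from that set ends in $W$.
By Lemma~\ref{lem:trap}, a plan contains no fatal command.

\subsection{Turning runs into plans}

\begin{lemma}\label{lem:complete}
If $M$ accepts $n$, then $(P_n,s,G)$ has a plan that succeeds for some error bound larger than $\eps$.
\end{lemma}
\begin{proof}
The first command points straight up.
It is followed by the nominal commands of the path $S\to q_0\to\dots\to q_f\to G$ that corresponds to an accepting run.
We analyze this sequence for closed cones.
All landings stick by Observation~\ref{obs:hall}(d).

During the first move, $|x|\le e(y+1)$.
A robot that passes the right end of a step stays to the right of the following riser, since $e<\delta/2$.
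It therefore lands on some step $j$, with $|x|\le3e$ and with a lane-$j$ value in $[\xi_j^0-6,\xi_j^0]$.
We claim that it stays in lane $j$ from then on.

By Observation~\ref{obs:hall}(c), a downward flight does not meet the ceiling again, and an upward flight that reaches the ceiling with a value in the range of a reflector lands on that reflector.
It thus suffices to show that the value always stays strictly inside the ranges.
By \eqref{eq:cone} and \eqref{eq:flight}, every flight decreases the value by an amount in $[0,4]$.

As all functions $f$ are increasing, the value is bounded from above by the result of applying them to $\xi_j^0$.
In the configuration $(q,m_1,m_2)$ reached after $k$ instructions, these bounds are
\[
(-\lambda^{6k}w_0,\ \lambda^{m_1},\ -\lambda^{m_1},\ \lambda^{m_2},\ -\lambda^{m_2},\ -\lambda^{6k}w_0).
\]
The bounds change only at update stations.
Since all configurations are valid, they are strictly below the upper ends of the ranges.

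For the lower ends, the value is at least $-11$ on the first arrival at $q_0$.
Suppose that it is at least $-B$ at some state.
Up to the arrival at the next cleanup station, it is at least $-(B+4)/\lambda-8>-2B$.
In lanes $1,\dots,4$, the cleanup raises it to at least $-\lambda B-12$, so it is at least $-\lambda B-16=-B+4$ at the next state.
In the outer lanes, it is at least $-\lambda^6(B+4)-12\ge-B+4$ there.
This proves the claim.

The last move ends within $\bigO(e)$ of $[x_G,x_G+k_{q_f}]\times\{1\}$, and hence in the interior of $G$.
Finally, there are finitely many moves, our bounds vary continuously with the width of the cones, and all comparisons with pad ends are strict.
The same commands therefore succeed for a slightly larger error bound.
\end{proof}

\section{Undecidability of fine motion planning}\label{sec:undecidability}

It remains to show that every plan follows a run of $M$.
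All executions used in this section have a constant driving direction during each move.

\subsection{Enforcing the nominal commands}

We first show that a cone may not aim at the walls.

\begin{lemma}\label{lem:walls}
Let $z$ be a point of the uncertainty set that is either $s$ or a point of a pad other than its ends and vertices.
Consider a command that is not fatal.
\begin{enumerate}
\item[(a)] Its cone contains no open arc of length $\eps$ whose rays from $z$ are all flights that hit walls.
\item[(b)] If one ray of its cone from $z$ hits a pad on the opposite side, or hits $S$ in the case $z=s$, then all its rays hit that pad.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the directions from $z$ to the vertices of $Q$ would cut such an arc into at most $\nu+1$ parts.
One part has length at least $3\beta$, and all its rays hit the same edge.
The rays in its middle third meet that edge at an angle of at least $\beta$, and they sweep a piece of wall of length at least $\beta\ell$.
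This piece contains a door, so the command is fatal by Lemma~\ref{lem:trap}.

For (b), the rays from $z$ that hit the pad form a closed arc, and the rays just outside this arc hit the doors at its two ends, at an angle larger than $\beta$.
This follows from Observation~\ref{obs:hall}(a) if $z\ne s$, and from the definition of the staircase if $z=s$.
Hence, the cone lies in the arc.
\end{proof}

An uncertainty set $X$ \emph{occupies} a station $v\ne G$ \emph{with values} $(\xi_0,\dots,\xi_5)$ if the following holds for every lane $j$.
The pad of lane $j$ (step $j$ if $v=S$) contains a point $z_j$ of value $\xi_j$ that is a limit of points of $X$ on this pad (step), none of which is an end or a vertex.
At ceiling stations, we mean exit values.
We call the points of such a sequence the \emph{witnesses} of lane $j$, and we may take them as close to $z_j$ as we like.
Note that $\xi_0,\xi_5\le0$.
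The \emph{slack} is $w=-\xi_0-\xi_5$.
The values are \emph{regular} if $w\le\frac12$ and $|\xi_j|\le\frac32$ for all $j$.

\begin{lemma}\label{lem:start}
After a first command that is not fatal, the uncertainty set occupies $S$ with slack at most $6w_0$ and with the values $\xi_j^0$ in lanes $1,\dots,4$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:hall}(b) and Lemma~\ref{lem:walls}, all rays of the cone hit $S$.
Its extreme drifts therefore satisfy $p^-\ge-e-ew_0/(y_0+1)$ and $p^+\le e+ew_0/(y_5+1)$.
With $p^+-p^-\ge2e$, we also get $p^-\le-e+ew_0/(y_5+1)$ and $p^+\ge e-ew_0/(y_0+1)$.
The two extreme rays thus hit steps $0$ and $5$ at values in $[-3w_0,0]$.
For $1\le j\le4$, the cone contains all drifts slightly below $c_je$, and the corresponding flights stick on step $j$ arbitrarily close to $z_j^0$.
\end{proof}

Next, the distance between the outer lanes prevents jumps between unrelated stations.
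Here, $S$ and $G$ count as their own pads in every lane.
The proof is a short calculation with the points in~\eqref{eq:limit}; see Appendix~\ref{app:keys}.

\begin{lemma}\label{lem:keys}
Let $v$ be occupied with regular values.
Suppose that two parallel rays from $z_0$ and $z_5$ hit pads $\Pi_0$ and $\Pi_5$ on the opposite side.
Then $\Pi_0$ and $\Pi_5$ are the pads of lanes $0$ and $5$ of one station $v'$, and $v\to v'$ or $v'\to v$ is an arc.
\end{lemma}

We can now describe the effect of an arbitrary command.

\begin{lemma}\label{lem:force}
Let $X$ occupy a station $v\ne q_f$ with regular values $\xi$ and slack $w$.
Let $X'$ result from $X$ by a command that is not fatal.
Put $K=2$ if $v=S$ and $K=1/\lambda$ otherwise.
Then one of the following holds.
\begin{enumerate}
\item[(i)] $X'$ occupies $v$ with the same values.
\item[(ii)] There are an arc $v\to v'$ and numbers $\xi'_j$ in the ranges of the pads of $v'$ such that
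\[
|\xi'_j-\xi_j|\le Kw\quad\text{for all }j,\qquad -\xi'_0-\xi'_5\le Kw,
\]
and $X'$ occupies $v'$ with the values $f_j(\xi'_j)$. Here, $f_j$ is the function of lane $j$ at $v'$, or the identity if $v'$ is on the floor.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the command \emph{crossing} if some ray of its cone from some witness hits a pad on the opposite side.
If $v=S$, we only consider witnesses of lane $0$ in this definition.

\smallskip\noindent\emph{Commands that are not crossing.}
Consider a witness of a lane whose pad is a single segment, or of lane $0$ if $v=S$.
No flight from this witness in a direction of the cone hits a pad, by Observation~\ref{obs:hall}(b) and because step $0$ is the lowest part of $S$.
By Lemma~\ref{lem:walls}(a), flights make up less than half of the cone.
So the cone contains a direction $\vec v$ that points out of $Q$ at an angle of at least $\eps/2\ge\beta$ to the pad.

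If $\vec v$ caused sliding, the witness would slide to the end of its pad and through the door there, which is fatal.
For $v=S$, the same applies to lane $0$ if $\vec v$ slides to the left, and to lane $5$ if it slides to the right.
Hence $\vec v$ sticks, and all witnesses of the lane can remain in place.

This leaves lanes $1,\dots,5$ of $S$ and lanes $1,\dots,4$ of a cleanup station.
Their witnesses lie on horizontal edges, in the latter case because $\xi_j>-2$.
So do those of lane $0$, and the direction found for lane $0$ sticks for them as well.
Thus, (i) holds.

\smallskip\noindent\emph{Crossing commands.}
By Observation~\ref{obs:hall}(a), the command points to the opposite side and has a drift $p\in[-\frac12,\frac12]$.
If $v\ne S$, all rays of its cone from all witnesses are flights, and none hits a pad on the side of $v$.
If $v=S$, then $\delta-\bigO(e)\le p\le\delta+\delta^2+\bigO(e)$, so all these rays aim at points of $F$ and are unobstructed by Observation~\ref{obs:hall}(a).

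By Lemma~\ref{lem:walls}, all rays from any one witness hit a single pad on the opposite side.
After passing to subsequences, this pad $\Pi_j$ depends only on the lane.
By continuity, all rays of the closed cone from $z_j$ hit $\Pi_j$.
Let $h_j$ be the height covered by the ray from $z_j$ with drift $p^{\sigma_j}$; we have $0.9\le h_j\le1.1$.
Let $v'$ be the station given by Lemma~\ref{lem:keys}.

\smallskip\noindent\emph{Arcs cannot be used backward.}
Suppose that $v'\to v$ is an arc, with nominal drift $d$, and measure values on this arc.
The values $\zeta_0,\zeta_5\le0$ of $z_0$ and $z_5$ satisfy $-\zeta_0-\zeta_5\le\lambda^{-6}w\le1$.
For $j\in\{0,5\}$, all points of $\Pi_j$ have lane-$j$ value at most $0$; for $v'=S$, this follows from Observation~\ref{obs:hall}(c).
As the rays run against the arc, we obtain
\[
\zeta_5+h_5(p^++d^+)/e\le0\qquad\text{and}\qquad \zeta_0-h_0(p^-+d^-)/e\le0 .
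\]
Hence $(p^+-p^-)+(d^+-d^-)\le2e$, whereas the left side is at least $4e$ by \eqref{eq:cone}.

\smallskip\noindent\emph{The command is nearly nominal.}
So $v\to v'$ is an arc, and $v'\ne G$ because $v\neq q_f$.
Let $d$ be its nominal drift.
By \eqref{eq:flight}, the ray from $z_j$ with drift $p^{\sigma_j}$ arrives with the value
\[
\xi'_j=\xi_j+\sigma_jb_j,\qquad\text{where } b_j=h_j(p^{\sigma_j}-d^{\sigma_j})/e .
\]
The map $\tau\mapsto\tan(\arctan\tau+2\eps)$ sends $p^-$ to $p^+$ and $d^-$ to $d^+$, and its derivative is $1+\bigO(e)$ on $[-1,1]$.
Therefore $p^+-d^+=(1+\bigO(e))(p^--d^-)$, and all $b_j$ have the same sign.
From $\xi'_0,\xi'_5\le0$ we get $-b_0\le w$ and $b_5\le w$.
Whatever the sign, $\min\{|b_0|,|b_5|\}\le w$.

In particular, $p=d+\bigO(e)$.
The ray from $z_j$ thus arrives within distance $\bigO(e)$ of the lane-$j$ pad of $v'$, so this pad is $\Pi_j$, and $\xi'_j$ is in its range.
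If $v\ne S$, it follows that $h_j=1+\bigO(\gamma+e)$.
For every $v$, we conclude that $|b_i|\le K|b_j|$ for all $i,j$.
This gives $|b_j|\le Kw$ and
\[
-\xi'_0-\xi'_5=w+b_0-b_5\le w+(K-1)\min\{|b_0|,|b_5|\}\le Kw .
\]
Finally, let the witnesses of lane $j$ fly with drifts that tend to $p^{\sigma_j}$ and avoid the ends and vertices of $\Pi_j$.
They stick by Observation~\ref{obs:hall}(d) and become the witnesses required in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:minsky} and Lemma~\ref{lem:complete}, it suffices to show that $M$ accepts $n$ if $(P_n,s,G)$ has a plan.
No command of the plan is fatal.
We apply Lemma~\ref{lem:start} to its first command and Lemma~\ref{lem:force} to the following ones, until $q_f$ is occupied or the plan ends.
Ignoring commands of type~(i), we obtain a path $S\to q_0\to\cdots$ of stations.
Along this path, we maintain counters $(m_1,m_2)$ that start at $(n,0)$ and change by $\Delta$ at every update station.
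We show the following by induction along the path.
\begin{enumerate}
\item At the state reached after $k$ instructions, the slack is at most $12w_0\lambda^{2k}$.
\item The values in lanes $2i-1$ and $2i$ equal $\lambda^{m_i}$ and $-\lambda^{m_i}$, up to a relative error of $\kappa/4$.
\item The configuration at every state is valid.
\end{enumerate}
Between states, these claims imply $m_i\ge-1$ and a slack of at most $24w_0$.
So the values remain regular, and Lemma~\ref{lem:force} continues to apply.

The flight $S\to q_0$ yields a slack of at most $12w_0$ and changes each value by at most $12w_0$.
An instruction consists of four flights and one update, so it multiplies the slack by at most $\lambda^{-4}\lambda^6=\lambda^2$.
This proves the first claim.

After $k$ completed instructions, each of the next four flights changes a value by at most $12w_0\lambda^{2k-4}\le24w_0\lambda^{2k}$, and $m_i\le n+k+1$ during these flights.
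Reflectors preserve relative errors, since updates are linear and cleanups are the identity above $-2$.
The total relative error is therefore at most
\[
12w_0\lambda^{-n}+\sum_{k\ge0}96\,w_0\,\lambda^{2k}\lambda^{-(n+k+1)}
\le\frac{108\,w_0}{\kappa\lambda^{n+1}}<\frac\kappa4 ,
\]
which proves the second claim.

If $m_i=-1$ on arrival at a state, the value in lane $2i-1$ is at least $(1-\kappa/4)/\lambda>1+\kappa/2$.
If $m_i\ge1$ on arrival at a state that tests counter $i$, the value in lane $2i$ is at least $-\lambda(1+\kappa/4)>-1+\kappa/2$.
Both are outside the range of the pad, contrary to Lemma~\ref{lem:force}(ii).
This proves the third claim.

A set that occupies a station other than $G$ is not contained in $G$.
Hence, the plan cannot end before the path reaches $q_f$, and the path describes an accepting run.
\end{proof}

Lemma~\ref{lem:complete} allows closed cones and errors that vary during a move, whereas the converse only uses open cones and constant errors.
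Theorem~\ref{thm:main} therefore holds under any combination of these conventions.

\subsection{Plan length and additional sensors}

\begin{corollary}\label{cor:length}
For $\mu$ and $\eps$ as in Theorem~\ref{thm:main}, no computable function of the input size bounds the number of moves in a shortest plan of a solvable instance.
\end{corollary}
\begin{proof}
A plan for $P_n$ with $k$ moves yields an accepting run with at most $k$ instructions.
With a computable bound on $k$, we could decide acceptance by enumerating runs.
\end{proof}

Now consider a stronger robot.
After each move, it measures its position up to distance $\rho$ and the normal of the edge it rests on up to angle $\rho$.
It chooses each command based on all previous measurements, and it may decide for each move to stop at first contact instead of sliding.
A \emph{strategy} has to terminate on $G$ after a bounded number of moves, for all control and measurement errors.

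\begin{corollary}\label{cor:sensors}
For all $\mu\in(0,\infty]$ and $\rho>0$, and every sufficiently small $\eps>0$ with rational tangent, the existence of a strategy is undecidable for simple polygons of diameter at least $1$.
\end{corollary}
\begin{proof}
Choose $\delta\le\rho/3$ in the construction.
A plan is a strategy, so Lemma~\ref{lem:complete} still applies.
For the converse, let the sensors report the position $(0,0)$ on all floor pads and $(0,1)$ on all steps and reflectors, together with a vertical normal.
All witnesses then share the same measurements, and we follow the commands that the strategy issues for them.
Stopping at first contact amounts to setting $\mu=\infty$ for one move.
Our lemmas treat one move at a time and hold for every friction coefficient of at least $10\delta$.
After a fatal command, Lemma~\ref{lem:trap} keeps some execution in $W$, however later commands are chosen.
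The proof of Theorem~\ref{thm:main} thus yields an accepting run.
\end{proof}

In particular, there is no complete planner for bringing a robot with a noisy compass and a contact sensor, as considered in~\cite{lewis}, to a given edge of a simple polygon.

\section{Conclusions}

The bound on the number of moves in the classical algorithms for fine motion planning cannot be removed, even for a point in a simple polygon.
Several variants remain open.

Our reflectors rely on friction, and the error bound must be small in terms of $\mu$ and the size of a universal counter machine.
Is the problem decidable without friction?
Is it undecidable for large errors, such as $\eps=10^\circ$?

In our model, moves end on the boundary.
The proof does not cover robots that can stop in mid-flight by using a clock and a known speed, or by monitoring an accurate position sensor.
Nor does it cover exact position measurements between moves, which would tell the six lanes apart.
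Does either ability make the problem decidable?

\paragraph*{AI Statement}
This paper was written by an AI system.

\appendix

\section{Appendix}\label{app}

\subsection{Omitted details from Section~\ref{sec:construction}}\label{app:trap}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We work in the coordinates of the trap.
Call $[-L,L]\times\{-2\}$ its \emph{mouth}, and call the three edges on $x=\pm R$ and $y=-R$ its \emph{outer edges}.
A robot that slides into a right-angled corner with a constant driving direction is driven across both incident edges, so it sticks there.
In particular, a robot that lands on an outer edge with a constant direction ends its move in $W$.

A robot that enters the door at an angle of at least $\beta$ reaches $y=-2$ with $|x|\le1+2\cot\beta<L$.
It passes through the mouth and lands on an outer edge.
This proves the first claim.

Now let the robot start at a point $z\in W$.
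If $z$ is on an outer edge, the mouth subtends an angle of less than $\eps$ at $z$, by the choice of $R$.
Otherwise, $z$ lies above the line $y=-2$, and no ray from $z$ crosses the mouth from below.
In both cases, the cone contains a direction $\vec v$ that is not axis-parallel and whose ray neither meets a lip nor crosses the mouth from below.

Drive the robot with the constant direction $\vec v$.
After a possibly empty flight, it is on $W$ and sticks or slides.
A slide ends in a right-angled corner of $W$ or at a lip.
The robot can only slide to a lip if $\vec v$ points downward, and then it flies on to an outer edge.
In every case, the move ends in $W$.
\end{proof}

\subsection{Omitted details from Section~\ref{sec:undecidability}}\label{app:keys}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
There are finitely many triples $(v,\Pi_0,\Pi_5)$.
It therefore suffices to prove the claim for every triple that occurs for arbitrarily small $e$, with any values of $n$.
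We pass to the limit $e\to0$, in which all pads converge uniformly in $n$.
Floor pads become anchors, reflectors become the points $A_{t,j}$ of \eqref{eq:limit}, and $G$ is unchanged.
The staircase becomes a chain in the half-plane $x\le0$ that leads from $(0,1)$ to $(0,y_5)$, where now $y_5=a_{q_0,5}/a_{q_0,0}$.

Along a subsequence, the two rays converge to parallel segments.
The one of lane $0$ joins an anchor $(a,0)$ to a point $A$ of a ceiling pad, and the one of lane $5$ joins $(a',0)$ to $A'$.
Let $p\in[-4\delta,4\delta]$ be their common upward drift.

\smallskip\noindent\emph{Case 1: Neither $A$ nor $A'$ is on the staircase.}
Both points have height $1+\bigO(\gamma)$, so their $x$-coordinates differ by $a'-a+\bigO(\gamma)$.
The difference on the side of $v$ is $5g+\bigO(\gamma)$, and hence so is the other one.
Sites are at least $20g$ apart, and lanes are $g+\bigO(\gamma)$ apart.
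Thus $a=a_{r,0}$ and $a'=a_{r,5}$ for one floor station $r$.
Likewise, either $A,A'\in G$, or $A=A_{t,0}$ and $A'=A_{t,5}$ for one station $t$ with arcs $q\to t\to q'$.

If $A,A'\in G$, then $k_r$ is at most the length of $G$, so $r=q_f$.
Otherwise $p=x_t-x_r$, and the second segment gives $a_{r,5}+h_t(x_t-x_r)=a_{q,5}+h_t(x_t-x_q)$.
By the definitions of the anchors and of $h_t$, this is equivalent to
\[
\gamma\,(x_r-x_q)(x_r-x_{q'})=0 .
\]
So $r\in\{q,q'\}$, as required.

\smallskip\noindent\emph{Case 2: $v$ is a floor station $r$, and $A$ or $A'$ is on the staircase.}
The two supporting lines have horizontal distance $k_r\le6g$.
All ceiling pads have heights in $[1,1+6g/\delta]$, and within this interval each line moves horizontally by at most $24g$.
Hence, both $A$ and $A'$ satisfy $x\le30g<\delta/2$, so both are on the staircase.
Lines of sight turn monotonically along the staircase by Observation~\ref{obs:hall}(a).
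Comparing with its two ends gives $p\ge-a_{r,0}$ and $p\le-a_{r,5}/y_5$.
Therefore $a_{r,5}/a_{r,0}\le y_5$.

\smallskip\noindent\emph{Case 3: $v=S$.}
Here $A=(0,1)$ and $A'=(0,y_5)$, so $a'=y_5a$ and $a'-a=k_{q_0}a/x_{q_0}$.
Since $a,x_{q_0}\in[\delta,1.1\delta]$, this difference lies between $4.5g$ and $5.6g$.
So $a=a_{r,0}$ and $a'=a_{r,5}$ for one floor station $r$, and $a_{r,5}/a_{r,0}=y_5$.

\smallskip
In Cases 2 and 3, it remains to show that $r=q_0$.
For small $\gamma$, the ratio $a_{r,5}/a_{r,0}=1+5g/x_r+\gamma x_r$ is strictly decreasing in $x_r\in[\delta,2\delta]$.
It equals $y_5$ for $r=q_0$, which has the largest site.
Every other floor station thus has a ratio larger than $y_5$, and so $r=q_0$.
\end{proof}

\end{document}
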